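\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{Remark}{section}

\begin{document}

\title[Compactness for the $Q$-curvature equation]{A short proof of compactness for the $Q$-curvature equation in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a closed $5$-manifold $(M,g)$ with $R_g\geq 0$, $Q_g\geq 0$ and $Q_g\not\equiv 0$, which is not conformally the round sphere. G.~Li proved that the conformal metrics with a given constant positive $Q$-curvature form a compact set in $C^{4,\alpha}$. We give a short proof of this theorem. It rescales only once, at the global maximum, and uses a Pohozaev type inequality which holds for every solution on every small ball. No analysis of isolated or isolated simple blowup points is needed.
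\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $5$, with scalar curvature $R_g$ and Ricci curvature $Ric_g$. In this dimension Branson's $Q$-curvature \cite{Branson} and the Paneitz operator \cite{Paneitz} read
\begin{align*}
Q_g&=-\frac18\Delta_gR_g-\frac29|Ric_g|^2+\frac{89}{1152}R_g^2,\\
P_g&=\Delta_g^2-\operatorname{div}_g\Big(\frac{13}{24}R_g\,g-\frac43Ric_g\Big)\nabla_g+\frac12Q_g .
\end{align*}
They satisfy $P_{u^4g}\varphi=u^{-9}P_g(u\varphi)$ and $P_g1=\frac12Q_g$. Hence $u^4g$ has constant $Q$-curvature $\bar Q>0$ exactly when
\begin{align}\label{eq}
P_gu=\frac12\bar Q\,u^9,\qquad u>0 .
\end{align}
We fix $\bar Q=\frac{105}{8}$, the value on the unit sphere. If $R_g\geq0$, $Q_g\geq0$ and $Q_g\not\equiv0$, then \eqref{eq} is solvable by Gursky-Malchiodi \cite{GM}; see also Hang-Yang \cite{HY}.

Compactness of the set of solutions was first studied on locally conformally flat manifolds, by Hebey-Robert \cite{HR} and Qing-Raske \cite{QR}. Without conformal flatness it is due to G.~Li \cite{Li} and, independently, to Li-Xiong \cite{LX}, who reach dimension $9$ under a positive mass condition. Gong-Kim-Wei \cite{GKW} extended it to dimension $24$, which is sharp by Wei-Zhao \cite{WZ}. For operators of arbitrary order see Mazumdar-Premoselli \cite{MP} and Gong-Kim-Wei \cite{GKW2}.

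Outside the locally conformally flat case, these proofs follow the scheme of Schoen \cite{Schoen} and Li-Zhu \cite{LZ} for the Yamabe equation. One selects a family of concentration points, proves sharp estimates at isolated simple blowup points, shows that isolated blowup points are simple, rules out their accumulation, and finally applies the positive mass theorem. The purpose of this note is to show that in dimension five this scheme can be bypassed. We reprove the main theorem of \cite{Li} (Theorem 1.2 of the first arXiv version).

\begin{thm}\label{main}
Suppose that $(M^5,g)$ satisfies $R_g\geq0$, $Q_g\geq0$ and $Q_g\not\equiv0$, and is not conformally equivalent to the round sphere. Then there are constants $C=C(M,g)$ and, for each $0<\alpha<1$, $C_\alpha=C_\alpha(M,g)$, such that all solutions of \eqref{eq} satisfy
\begin{align*}
C^{-1}\leq u\leq C,\qquad \|u\|_{C^{4,\alpha}(M)}\leq C_\alpha .
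\end{align*}
In particular, the set of solutions is compact in $C^{4,\alpha}(M)$.
\end{thm}

Besides linear elliptic theory we quote two results, both of which are also used in \cite{Li}: the positivity theorems of Gursky-Malchiodi (Theorem \ref{thmGM}) and Lin's classification of entire solutions (Theorem \ref{thmLin}).

The proof rests on two observations about the measure $\mu=u^9dV_g$. First, the dilation derivative of the Green's function is bounded below by an antisymmetric kernel plus a positive constant, up to a harmless error. This gives an inequality, Proposition \ref{propP}, which limits the interaction of a ball with all of its complement, however $u$ behaves there. Second, a bubble of height $\lambda$ has $\mu$-measure comparable to $1/\lambda$, so the highest bubble is the lightest. We enlarge a ball around the global maximum until its measure exceeds that of this bubble by a small fraction. The excess is too small to contain another bubble, and Lemma \ref{lemH} turns this into a pointwise bound. Proposition \ref{propP} on this one ball then gives a contradiction.

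Several ingredients have precedents. Blowup analysis through the integral equation, with Harnack inequalities and Pohozaev identities in integral form, was developed by Jin-Li-Xiong \cite{JLX} and by Li-Xiong \cite{LX}, which is the closest earlier work in method. Antisymmetry of the kernel is the usual way to derive such identities; see for instance \cite[Lemma 3.5]{Hyder}. The weighted maximum in Lemma \ref{lemH} is Schoen's point selection device. Our stopping radius plays a role similar to the radius of influence of a bubble in Druet \cite{Druet}. Playing a Pohozaev identity against the positive mass is Schoen's idea.

\begin{Remark}
The works cited above cover many more dimensions, and we make no claim beyond dimension five. What is special here is that the Green's function minus the reciprocal of the distance is continuous across the diagonal. For this reason no correction of the bubble and no estimate of the Weyl tensor is needed.
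\end{Remark}

We close the introduction with some conventions. The hypotheses of Theorem \ref{main} are in force throughout. After multiplying $u$ by a fixed constant, \eqref{eq} becomes
\begin{align}\label{eqn}
P_gu=16\pi^2u^9,\qquad u>0 ,
\end{align}
and from now on a \emph{solution} means a $C^4$, hence smooth, solution of \eqref{eqn}. To a solution we attach the measure $d\mu=u^9dV_g$. We write $d$ for the distance, $B_s(x)$ for open geodesic balls and $\iota$ for the injectivity radius of $(M,g)$. Unless stated otherwise, $C$, $c>0$ and the constants in $O(\cdot)$ depend only on $(M,g)$.

\section{The Green's function}

On $\mathbb R^5$ one has $\Delta^2|\xi|^{-1}=16\pi^2\delta_0$. Accordingly we normalize Green's functions by $P_gG(\cdot,y)=16\pi^2\delta_y$.

\begin{thm}[{Gursky-Malchiodi \cite[Propositions 2.3--2.5, Theorem 2.9]{GM}}]\label{thmGM}
Under the hypotheses of Theorem \ref{main}, the operator $P_g$ is positive definite and $G(x,y)>0$ for $x\neq y$. Moreover, let $p\in M$, and let $\tilde g$ be the conformal metric of the conformal normal coordinates \cite{LP} at $p$, with distance $\tilde d$ and Green's function $\tilde G$. Then there is a constant $A_p>0$ such that
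\begin{align*}
\tilde G(x,p)=\tilde d(x,p)^{-1}+A_p+o(1)\qquad\text{as }x\to p .
\end{align*}
\end{thm}

We use this theorem in the following form, which refers to the metric $g$ only. The deduction is linear and is carried out in the Appendix.

\begin{lem}\label{lemG}
Write $d=d(x,y)$. For all $x\neq y$,
\begin{align}\label{Gbound}
c\,d^{-1}\leq G(x,y)\leq Cd^{-1},\qquad |\nabla_xG(x,y)|\leq Cd^{-2}.
\end{align}
There is a continuous function $H$ on $M\times M$, positive on the diagonal, such that for $0<d<\iota/4$,
\begin{align}\label{Hbound}
G(x,y)=d^{-1}+H(x,y),\qquad |\nabla_xH(x,y)|\leq Cd^{-1/4}.
\end{align}
\end{lem}

Every solution satisfies
\begin{align}\label{rep}
u(x)=\int_MG(x,y)\,d\mu(y).
\end{align}
As in \cite[Section 2]{Li}, this reduces the lower bound to the upper bound.

\begin{lem}\label{lemlow}
Every solution satisfies $\min u\geq c\,(\max u)^{-7}$.
\end{lem}

\begin{proof}
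Let $\lambda=\max u$. By \eqref{Gbound}, $G(x,\cdot)$ is bounded in $L^2(M)$. So \eqref{rep} and the Cauchy-Schwarz inequality give $\lambda^2\leq C\int_Mu^{18}dV_g\leq C\lambda^9\mu(M)$. Since $G\geq c$, we get $\min u\geq c\mu(M)\geq c\lambda^{-7}$.
\end{proof}

\section{A Pohozaev type inequality}\label{secP}

Fix a point $o\in M$, and put $r=d(o,\cdot)$ and $B_s=B_s(o)$. No constant in this section depends on $o$. For a solution $u$ and $\rho>0$ let
\begin{align}\label{defh}
h(\rho)=\mu(M)+\int_{M\setminus B_\rho}\frac{d\mu}{r}.
\end{align}

\begin{prop}\label{propP}
There are constants $0<\rho_0<\iota/4$ and $C_1$, depending only on $(M,g)$, such that for every solution and every $0<\rho\leq\rho_0$,
\begin{align}\label{poh}
\mu(B_{\rho/2})\,h(\rho)\leq \frac{C_1}{\rho^2}\int_{B_\rho}r^2u^{10}\,dV_g .
\end{align}
\end{prop}

On $B_{\iota/2}$ consider the vector field $X=\nabla(r^2/2)$ and the operator
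\begin{align*}
Df=Xf+\frac1{10}(\operatorname{div}X)f .
\end{align*}
We have $|X|=r$ and $\nabla^2(r^2/2)=g+O(r^2)$, so $\operatorname{div}X=5+O(r^2)$. The proposition follows from a pointwise bound for $D_xG$, where the subscript indicates the variable on which $D$ acts.

\begin{lem}\label{lemK}
There are constants $0<\rho_0<\sigma<\iota/4$ and $a>0$, depending only on $(M,g)$, such that
\begin{align}\label{kernel}
D_xG(x,y)\geq K(x,y)+a-Cr(x)^2G(x,y)
\end{align}
for $x\in B_{\rho_0}$ and $y\in M\setminus\{x\}$, where
\begin{align*}
K(x,y)=\frac{r(y)^2-r(x)^2}{2\,d(x,y)^3}\ \ \text{if }d(x,y)\leq\sigma,\qquad K(x,y)=0\ \ \text{otherwise}.
\end{align*}
\end{lem}

\begin{proof}
Write $r=r(x)$ and $d=d(x,y)$, and suppose first that $r,d<\iota/4$. Let $\gamma$ be the unit speed minimizing geodesic from $x$ to $y$, and let $f(s)=\frac12r(\gamma(s))^2$. The geodesic stays within distance $r+d$ of $o$, so $f''=1+O(r^2+d^2)$. By Taylor's formula,
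\begin{align*}
\frac{r(y)^2-r^2}{2}=f'(0)\,d+\frac{d^2}{2}\big(1+O(r^2+d^2)\big).
\end{align*}
Since $\nabla_xd=-\gamma'(0)$, we have $X_x(d^{-1})=f'(0)\,d^{-2}$. Adding $\frac1{10}(\operatorname{div}X)\,d^{-1}=\frac1{2d}+O(r^2/d)$ gives
\begin{align*}
D_x(d^{-1})=\frac{r(y)^2-r^2}{2d^3}+O\Big(\frac{r^2}{d}+d\Big).
\end{align*}
By \eqref{Hbound}, $D_xH=\frac12H+O(r^2+rd^{-1/4})$, and $rd^{-1/4}\leq r^2/d+d^{1/2}$. As $d^{-1}\leq CG$, we obtain
\begin{align*}
D_xG\geq\frac{r(y)^2-r^2}{2d^3}+\Big(\frac12H-Cd^{1/2}\Big)-Cr^2G .
\end{align*}
The function $H$ is continuous, and positive on the diagonal. So we can fix $\sigma<\iota/4$ such that the bracket has a positive lower bound for $d\leq\sigma$. This proves \eqref{kernel} when $d\leq\sigma$.

When $d>\sigma$, \eqref{Gbound} gives $D_xG\geq\frac12G-Cr\geq c-Cr$. This has a positive lower bound for $r<\rho_0$, if $\rho_0$ is small.
\end{proof}

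\begin{proof}[Proof of Proposition \ref{propP}]
Fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[1,\infty)$, and let $\phi=\eta(r/\rho)$. Then $|X\phi|\leq Cr^2/\rho^2$. Since $u^9Du=\frac1{10}\operatorname{div}(u^{10}X)$,
\begin{align}\label{parts}
\int_M\phi\,Du\,d\mu=-\frac1{10}\int_M(X\phi)\,u^{10}\,dV_g\leq\frac{C}{\rho^2}\int_{B_\rho}r^2u^{10}\,dV_g .
\end{align}
By \eqref{Gbound} we may differentiate \eqref{rep} under the integral sign. Then \eqref{kernel} and \eqref{rep} give, on $B_\rho$,
\begin{align*}
Du(x)\geq\int_M\big(K(x,y)+a\big)\,d\mu(y)-Cr(x)^2u(x).
\end{align*}
Inserting this in \eqref{parts} and using $\rho\leq C$, we find
\begin{align}\label{double}
\iint\phi(x)\big(K(x,y)+a\big)\,d\mu(x)\,d\mu(y)\leq\frac{C}{\rho^2}\int_{B_\rho}r^2u^{10}\,dV_g .
\end{align}

The kernel $K$ is antisymmetric, and it is integrable because $|K|\leq Cd^{-2}$. Therefore
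\begin{align*}
\iint\phi(x)K\,d\mu\,d\mu=\frac12\iint\big(\phi(x)-\phi(y)\big)K\,d\mu\,d\mu .
\end{align*}
The last integrand is nonnegative everywhere, as $\phi$ is a nonincreasing function of $r$. Keep only the part over $E=B_{\rho/2}\times(M\setminus B_\rho)$, where $\phi(x)-\phi(y)=1$. We see that the left side of \eqref{double} is at least
\begin{align*}
\frac12\iint_E(K+a)\,d\mu\,d\mu+\frac a2\,\mu(B_{\rho/2})\,\mu(M).
\end{align*}
On $E$ we have $d\leq\frac32r(y)$ and $r(y)^2-r(x)^2\geq\frac34r(y)^2$. Thus $K\geq 1/(9r(y))$ if $d\leq\sigma$, while $r(y)>\frac23\sigma$ if $d>\sigma$. In both cases $K+a\geq c/r(y)$, and \eqref{poh} follows.
\end{proof}

\section{An upper bound on balls of small measure}

The next lemma says that where $\mu$ is small compared with $1/\max u$, the singularity of the kernel in \eqref{rep} can be cut off.

\begin{lem}\label{lemH}
There are constants $\delta_0>0$ and $C_2$, depending only on $(M,g)$, with the following property. If $u$ is a solution, $x\in M$, $s>0$ and $(\max u)\,\mu(B_s(x))\leq\delta_0$, then
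\begin{align*}
u(x)\leq C_2\int_M\frac{d\mu(y)}{s+d(x,y)} .
\end{align*}
\end{lem}

\begin{proof}
Let $z$ be a maximum point of $(s-d(x,\cdot))\,u$ on $M$, and let $t=\frac12(s-d(x,z))>0$. Then
\begin{align*}
s\,u(x)\leq2t\,u(z),\qquad B_t(z)\subset B_s(x),\qquad u\leq2u(z)\ \text{ on }B_t(z).
\end{align*}
For any $\tau>0$, separating the points with $d(z,y)<\tau$ from the others gives
\begin{align*}
\int_{B_t(z)}G(z,y)\,d\mu(y)\leq Cu(z)^9\tau^4+\frac C\tau\,\mu(B_s(x)).
\end{align*}
Take $\tau=\delta_0^{1/5}u(z)^{-2}$. Since $u(z)\mu(B_s(x))\leq\delta_0$, the right side is at most $C\delta_0^{4/5}u(z)$. We fix $\delta_0$ so that this is at most $\frac12u(z)$.

For $y\notin B_t(z)$ we have $s+d(x,y)\leq2s+d(z,y)\leq\frac{3s}{t}\,d(z,y)$. Hence, by \eqref{rep},
\begin{align*}
\frac12u(z)\leq\int_{M\setminus B_t(z)}G(z,y)\,d\mu(y)\leq\frac{Cs}{t}\int_M\frac{d\mu(y)}{s+d(x,y)} .
\end{align*}
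Together with $s\,u(x)\leq2t\,u(z)$, this proves the lemma.
\end{proof}

\section{Compactness of the set of solutions}

We need the classification of entire solutions only in order to know that $v^9$ is integrable.

\begin{thm}[{Lin \cite{Lin}}]\label{thmLin}
Every smooth positive solution of $\Delta^2v=16\pi^2v^9$ on $\mathbb R^5$ has the form $v(\xi)=b_1(b_2+|\xi-\xi_0|^2)^{-1/2}$, with $b_1,b_2>0$ and $\xi_0\in\mathbb R^5$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to bound $u$ from above. Lemma \ref{lemlow} then gives the lower bound, and the $L^q$ and Schauder estimates \cite{ADN} give the $C^{4,\alpha}$ bounds. Since $\alpha<1$ is arbitrary, compactness follows.

Suppose that $u_j$ are solutions with $\lambda_j=\max u_j=u_j(o_j)\to\infty$, and put $\varepsilon_j=\lambda_j^{-2}$. We use the notation of Section \ref{secP} with center $o_j$. The index $j$ is mostly omitted; it is always taken large, and limits are as $j\to\infty$.

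\medskip
\noindent\emph{Step 1. The highest bubble.}
Let $v_j(\xi)=\lambda^{-1}u(\exp_{o}(\varepsilon\xi))$ for $|\xi|<\iota/\varepsilon$. Then $0<v_j\leq v_j(0)=1$, and $v_j$ solves \eqref{eqn} for the metric $\varepsilon^{-2}g$. In the coordinates $\xi$ these metrics converge to the Euclidean one in $C^\infty_{loc}$. By interior estimates, a subsequence of $v_j$ converges in $C^4_{loc}(\mathbb R^5)$ to a smooth solution $v\geq0$ of $\Delta^2v=16\pi^2v^9$ with $v(0)=1$. Changing variables, we get for every fixed $t>0$
\begin{align}\label{masslim}
\lambda\,\mu(B_{t\varepsilon})\to\int_{|\xi|<t}v^9\,d\xi .
\end{align}
By \eqref{rep} and \eqref{Gbound}, $v_j(\xi)\geq c\lambda\mu(B_\varepsilon)/(1+|\xi|)$. So $v>0$, and Theorem \ref{thmLin} gives
\begin{align*}
0<m:=\int_{\mathbb R^5}v^9\,d\xi<\infty .
\end{align*}

\medskip
\noindent\emph{Step 2. Choice of the radius.}
Fix $\delta>0$ so that
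\begin{align}\label{delta}
2\delta\leq\delta_0,\qquad(1+24C_1C_2)\,\delta\leq m/2 .
\end{align}
Let $\rho=\rho_j$ be the largest number in $(0,\rho_0]$ with $\lambda\mu(B_{2\rho})\leq m+\delta$. By continuity,
\begin{align}\label{alt}
\rho=\rho_0\qquad\text{or}\qquad\lambda\,\mu(B_{2\rho})=m+\delta .
\end{align}
By \eqref{masslim}, $\rho/\varepsilon\to\infty$, and there is $L\geq1$, independent of $j$, such that
\begin{align}\label{neck}
\lambda\,\mu(B_{L\varepsilon})\geq m-\delta,\qquad\text{hence}\qquad\lambda\,\mu(B_{2\rho}\setminus B_{L\varepsilon})\leq2\delta .
\end{align}
Below, $C'$ denotes constants which may depend on $m$, $\delta$ and $L$, but not on $j$.

\medskip
\noindent\emph{Step 3. A pointwise bound.}
Put $h=h(\rho)$, as in \eqref{defh}, and $U=\lambda\,(1+r/\varepsilon)^{-1}$. We claim that
\begin{align}\label{point}
u\leq4C_2h+C'U\qquad\text{on }B_\rho .
\end{align}
Where $r\leq2L\varepsilon$, this follows from $u\leq\lambda\leq(1+2L)U$. If $2L\varepsilon<r(x)<\rho$, let $s=r(x)/2$. Then $B_s(x)\subset B_{2\rho}\setminus B_{L\varepsilon}$, so Lemma \ref{lemH} applies by \eqref{neck} and \eqref{delta}. Since $r(x)+r(y)\leq4(s+d(x,y))$, it gives
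\begin{align*}
u(x)\leq4C_2\int_M\frac{d\mu(y)}{r(x)+r(y)}\leq4C_2\Big(h+\frac{\mu(B_\rho)}{r(x)}\Big).
\end{align*}
Here $\mu(B_\rho)/r(x)\leq(m+\delta)/(\lambda r(x))\leq2(m+\delta)\,U(x)$, because $\lambda^2\varepsilon=1$ and $r(x)\geq\varepsilon$. This proves \eqref{point}.

\medskip
\noindent\emph{Step 4. Use of the Pohozaev type inequality.}
By \eqref{point}, at each point of $B_\rho$ either $u\leq8C_2h$ or $u\leq2C'U$. Hence
\begin{align}\label{split}
u^{10}\leq8C_2h\,u^9+C'U^{10}\qquad\text{on }B_\rho .
\end{align}
From \eqref{neck} and $\rho/\varepsilon\to\infty$ we get $\lambda\mu(B_{\rho/2})\geq m-\delta$ and
\begin{align*}
\lambda\int_{B_\rho}\frac{r^2}{\rho^2}\,d\mu\leq\Big(\frac{L\varepsilon}{\rho}\Big)^2(m+\delta)+2\delta\leq3\delta .
\end{align*}
Also, since $\lambda^{10}\varepsilon^5=1$,
\begin{align*}
\int_{B_\rho}r^2U^{10}\,dV_g\leq C\varepsilon^2\int_{\mathbb R^5}\frac{|\xi|^2\,d\xi}{(1+|\xi|)^{10}}\leq C\varepsilon^2 .
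\end{align*}
Multiply \eqref{poh} by $\lambda$ and insert \eqref{split} and these estimates. The result is
\begin{align*}
(m-\delta)\,h\leq24C_1C_2\,\delta\,h+C'\lambda\varepsilon^2\rho^{-2}.
\end{align*}
By \eqref{delta} the first term on the right can be absorbed, and therefore
\begin{align}\label{key}
\lambda h\leq C'\varepsilon\rho^{-2}.
\end{align}

\medskip
\noindent\emph{Step 5. The contradiction.}
As $\varepsilon\leq\rho$, \eqref{key} gives $h\leq C'/(\lambda\rho)\leq C'U$ on $B_\rho$. So \eqref{point} improves to $u\leq C'U$, that is, $v_j(\xi)\leq C'(1+|\xi|)^{-1}$ for $|\xi|<\rho/\varepsilon$. By dominated convergence, $\lambda\mu(B_\rho)\to m$. Moreover, by \eqref{defh} and \eqref{key},
\begin{align*}
\lambda\,\mu(B_{2\rho}\setminus B_\rho)\leq2\rho\,\lambda h\leq C'\varepsilon/\rho\to0 .
\end{align*}
Thus $\lambda\mu(B_{2\rho})\to m$, and \eqref{alt} forces $\rho=\rho_0$ for large $j$. But then
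\begin{align*}
m/2\leq\lambda\,\mu(M)\leq\lambda h\leq C'\varepsilon\rho_0^{-2}\to0 ,
\end{align*}
which is absurd. The theorem is proved.
\end{proof}

\section{Appendix: The regular part of the Green's function}

\begin{proof}[Proof of Lemma \ref{lemG}]
Fix a smooth function $\chi$ with $\chi=1$ on $[0,\iota/4]$ and $\chi=0$ on $[\iota/2,\infty)$, and set
\begin{align*}
H(x,y)=G(x,y)-\chi(d)\,d^{-1}.
\end{align*}
Both $G$ and $H$ are symmetric.

\medskip
\noindent\emph{Step 1. Continuity.}
In normal coordinates $\xi$ at $y$ we have $d=|\xi|$ and
\begin{align*}
P_g=\Delta^2+O(|\xi|^2)\,\partial^4+O(|\xi|)\,\partial^3+O(1)\,\partial^2+O(1)\,\partial+O(1),
\end{align*}
with smooth coefficients and bounds uniform in $y$. The derivatives of $|\xi|^{-1}$ of order at most three are locally integrable, and the coefficient of $\partial^4$ vanishes to second order. So $(P_g-\Delta^2)|\xi|^{-1}$, as a distribution, is a function of size $O(|\xi|^{-3})$. The Dirac masses therefore cancel in $P_gH(\cdot,y)$, which is a function satisfying
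\begin{align}\label{PH}
|P_gH(\cdot,y)|\leq Cd(\cdot,y)^{-3}.
\end{align}
The right side is bounded in $L^q(M)$ for $q=\frac{20}{13}<\frac53$. Since $P_g$ is invertible, $H(\cdot,y)$ is bounded in $W^{4,q}(M)\subset C^{0,3/4}(M)$, uniformly in $y$. By symmetry, $H$ extends to a function in $C^{0,3/4}(M\times M)$.

Consequently $d\cdot G=\chi(d)+d\cdot H$ is continuous on $M\times M$. It equals $1$ on the diagonal and is positive elsewhere by Theorem \ref{thmGM}. This gives the first estimate in \eqref{Gbound}.

\medskip
\noindent\emph{Step 2. The gradient.}
Let $x\neq y$, $t=\frac12\min\{d(x,y),\iota\}$ and $w=H(\cdot,y)-H(y,y)$. On $B_t(x)$ we have $|w|\leq Ct^{3/4}$ by Step 1, and $|P_gw|\leq Ct^{-3}$ by \eqref{PH}. The rescaled interior estimate \cite{ADN} gives
\begin{align*}
t\,|\nabla w(x)|\leq C\sup_{B_t(x)}|w|+Ct^4\sup_{B_t(x)}|P_gw|\leq Ct^{3/4}.
\end{align*}
Since $t\geq c\,d(x,y)$, the gradient estimates in \eqref{Hbound} and \eqref{Gbound} follow.

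\medskip
\noindent\emph{Step 3. Positivity on the diagonal.}
Let $p\in M$, and write the metric of Theorem \ref{thmGM} as $\tilde g=\psi^4g$. Conformal covariance gives $G(x,p)=\psi(x)\psi(p)\,\tilde G(x,p)$. Let $d=d(x,p)$ be small. By the trapezoidal rule, the minimizing $g$-geodesic from $p$ to $x$ has $\tilde g$-length
\begin{align*}
\int_0^d\psi^2\,ds=\frac d2\big(\psi(p)^2+\psi(x)^2\big)+O(d^3)=\psi(p)\psi(x)\,d+O(d^3),
\end{align*}
where the constants may now depend on $\psi$. This bounds $\tilde d(x,p)$ from above. Exchanging $g$ and $\tilde g$ gives the matching lower bound. Hence $\psi(x)\psi(p)/\tilde d(x,p)=d^{-1}+O(d)$, and Theorem \ref{thmGM} yields $H(p,p)=\psi(p)^2A_p>0$.
\end{proof}

\end{document}
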